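\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Fully irreducibles from two distant Dehn twists]{Fully irreducible automorphisms\\ from two distant Dehn twists: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ultepe showed that two Dehn twists of a free group whose $\ZZ$--splittings lie far apart in the free factor complex generate a free group of rank $2$, in which everything other than the conjugates of powers of the twists is fully irreducible. We give a short proof. It rests on an integer twisting number for free splittings, which changes by at most one along an edge of the free splitting complex and by exactly one under the twist. Combined with known hyperbolicity theorems, this replaces the tori, the Guirardel core and the folding lines of the original argument. The atoroidal version of the theorem follows as well.
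\end{abstract}

\maketitle

\section{Introduction}

An outer automorphism of the free group $F_k$ is \emph{fully irreducible} if none of its positive powers fixes the conjugacy class of a nontrivial proper free factor. These elements are the counterparts in $\Out(F_k)$ of pseudo-Anosov mapping classes. One would therefore like to build them as Thurston \cite{Thu} built pseudo-Anosovs, from the Dehn twists about two curves that fill a surface. Hamidi-Tehrani \cite{HT} studied such groups of twists by ping pong.

Clay and Pettet \cite{CP1} carried out the construction for two filling $\ZZ$--splittings of $F_k$, using powers of the twists that depend on the splittings. If one asks only for a free group, Bering \cite{Ber} obtained powers depending only on $k$. Seo \cite{Seo} has recently obtained right-angled Artin groups from large powers of several twists. G\"ultepe \cite[Theorem 1.1]{Gul} showed that no powers are needed once the splittings are far apart in the free factor complex $FF_k$. Our purpose is to give a short proof of that theorem.

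\begin{theorem}[G\"ultepe]\label{main}
For each $k\geq 3$ there is a constant $N=N(k)$ with the following property. Let $D_1,D_2$ be the Dehn twists of two $\ZZ$--splittings of $F_k$, and let $\alpha_i$ be a vertex of $FF_k$ fixed by $D_i$. If $d(\alpha_1,\alpha_2)\geq N$, then
\begin{enumerate}
\item $D_1$ and $D_2$ freely generate a free group of rank $2$;
\item every element of this group that is not conjugate in it to a power of $D_1$ or $D_2$ is fully irreducible.
\end{enumerate}
\end{theorem}

We now explain the terms in the statement and the steps of the proof.

\medskip\noindent{\bf Splittings and Dehn twists:}
A \emph{$\ZZ$--splitting} presents $F_k$ as an amalgam $A*_{\la c\ra}B$ or as an HNN extension $\la A,t\mid tct^{-1}=c'\ra$, where $c\neq1$. Its \emph{Dehn twist} $D$ is the identity on $A$. It conjugates $B$ by $c$ in the first case, and sends $t$ to $tc$ in the second. We use the same letter for the outer class. If $A$ or $B$ is cyclic in an amalgam, then $D$ is inner. These trivial twists are excluded throughout, as they must be in Theorem~\ref{main}. We allow $c$ to be a proper power, and we allow $\alpha_i$ to be any fixed vertex.

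\medskip\noindent{\bf Almost fixed sets:}
We keep the overall plan of \cite{Gul}, which is to show that a twist moves every vertex far from its fixed points by a large amount, and then to play ping pong. The first step takes the following form.

\begin{theorem}\label{fixed}
For each $k\geq3$ there is a constant $K=K(k)$ such that, if a Dehn twist $D$ fixes the vertex $\alpha$ of $FF_k$, then
\[
d(x,D^nx)\geq 2\,d(x,\alpha)-2K
\]
for all vertices $x$ and all $n\neq0$.
\end{theorem}

In particular, the vertices moved at most $C$ by some nonzero power of $D$ form a set of diameter at most $C+2K$. This is a linear form of \cite[Theorem 1.2]{Gul}.

\medskip\noindent{\bf Relative twisting and lengths of paths:}
Almost all of the work in \cite{Gul} goes into bounding this set. There the splitting is realized by a torus in $\sharp_k(S^2\times S^1)$, the torus is put in normal form, and a twisting number defined by the Guirardel core is estimated. A theorem of Clay and Pettet \cite{CP2} then supplies a folding line in Outer space along which $c$ becomes short.

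We measure twisting in the free splitting complex $FS_k$ instead. Adjacent vertices of $FS_k$ are collapses of a single tree, and a collapse preserves the order of points along the axis of $c$. This gives the following bound almost immediately.

\begin{theorem}\label{path}
Let $D$ be a Dehn twist with edge group $\la c\ra$, and let $S$ be a vertex of $FS_k$. Every edge path from $S$ to $D^nS$ of length less than $|n|$ contains a splitting in which $c$ is elliptic.
\end{theorem}

This says little when $n=1$. However, $D$ fixes a vertex of $FS_k$, and hyperbolicity then lets us trade $D$ for a large power of $D$. We conclude that \emph{every} geodesic from $S$ to $D^nS$, $n\neq 0$, passes close to a splitting in which $c$ is elliptic. Projecting to $FF_k$ gives Theorem~\ref{fixed}.

\medskip\noindent{\bf What is borrowed:}
Beyond elementary facts about trees and hyperbolic graphs, the proof of Theorem~\ref{main} quotes only Theorems~\ref{hyp} and~\ref{ss} below. The second is classical. The first, from \cite{HM,BF,KR}, is deep, but it concerns the two complexes and says nothing about twists. The original proof also relies on \cite{BF} and \cite{KR}, and \cite{KR} rests on \cite{HM}.

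Our twisting number is modeled on the annular projections of Masur and Minsky \cite{MM}. Related numbers for points of Outer space appear in \cite{CP2,QR}, and the idea of following two ends on opposite sides of the splitting appears in \cite[\S5]{Gul}. Lemma~\ref{near} is in the spirit of the bounded geodesic image theorem \cite{MM,Webb}, and Lemma~\ref{chain} is standard. The contribution here is the route through $FS_k$ in Sections~\ref{s:twist} and~\ref{s:fixed}.

Finally, the argument recovers G\"ultepe's atoroidal variant \cite[Theorem 1.4]{Gul}. Here $\sigma\colon FF_k\to\calP_k$ is the natural map to the intersection graph, and \emph{atoroidal} means that no positive power fixes a nontrivial conjugacy class.

\begin{theorem}[G\"ultepe]\label{ato}
There is a constant $N_2=N_2(k)$ such that, if $d(\sigma\alpha_1,\sigma\alpha_2)\geq N_2$, then the conclusions of Theorem~\ref{main} hold and the elements in \textup{(2)} are atoroidal.
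\end{theorem}

\section{Preliminaries}

Throughout, $k\geq 3$. A complex is identified with its $1$--skeleton, with edges of length one.

\subsection{Hyperbolic graphs}
The Gromov product is $(x,y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. It is $1$--Lipschitz in each of its three variables, and it is at most the distance from $o$ to any geodesic $[x,y]$. A graph is \emph{$\delta$--hyperbolic} if all geodesics satisfy the first condition below. The other two are standard consequences \cite[III.H.1]{BH}.
\begin{enumerate}
\item[(H1)] If $p\in[o,x]$, $q\in[o,y]$ and $d(o,p)=d(o,q)\leq(x,y)_o$, then $d(p,q)\leq\delta$.
\item[(H2)] The point of $[o,x]$ at distance $(x,y)_o$ from $o$ is within $\delta$ of $[x,y]$.
\item[(H3)] $\min\{(x,y)_o,(y,z)_o\}\leq(x,z)_o+\delta$.
\end{enumerate}

\subsection{Complexes and projections}
The vertices of $FF_k$ are the conjugacy classes of nontrivial proper free factors. Two are adjacent if they have nested representatives.

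A \emph{free splitting} is a minimal action of $F_k$ on a simplicial tree, not a point, with trivial edge stabilizers. The vertices of $FS_k$ are the free splittings with one orbit of edges, up to equivariant isometry. Two are adjacent if each is obtained from the same two-edge free splitting by collapsing an orbit of edges. For an automorphism $\phi$, the splitting $\phi^{-1}S$ is the tree $S$ with each $g$ acting as $\phi(g)$.

For each vertex $S$ of $FS_k$, choose the class $\tau S\in FF_k$ of a vertex stabilizer. Any two choices are within distance $3$. Indeed, an HNN splitting offers only one choice. If $F_k=A*B$ with $A$ noncyclic, and $u$ is a basis element of $A$, then $A,\ \la u\ra,\ \la u\ra*B,\ B$ is a path. Extend $\tau$ by sending edges to geodesics.

\begin{theorem}[Handel--Mosher \cite{HM}, Bestvina--Feighn \cite{BF}, Kapovich--Rafi {\cite[Theorem 1.1]{KR}}]\label{hyp}
There are positive integers $\delta,L,H$, depending only on $k$, such that $FS_k$ and $FF_k$ are $\delta$--hyperbolic, $\tau$ is $L$--Lipschitz, and $\tau$ maps every geodesic $[S,S']$ between vertices into the $H$--neighborhood of a geodesic $[\tau S,\tau S']$.
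\end{theorem}

\subsection{$\ZZ$--splittings and free splittings}

\begin{theorem}[Shenitzer \cite{She}, Swarup \cite{Swa}]\label{ss}
If $F_k=A*_{\la c\ra}B$, then $\la c\ra$ is a free factor of $A$ or of $B$. If $F_k=\la A,t\mid tct^{-1}=c'\ra$, then $A=A_0*\la u\ra$, where one of $c,c'$ lies in $A_0$ and the other is conjugate in $A$ to $u$.
\end{theorem}

The next lemma contains everything we will use about Dehn twists.

\begin{lemma}\label{form}
Let $D$ be a Dehn twist.
\begin{enumerate}
\item For a suitable generator $c$ of the edge group, there are $a,b\in F_k$, neither commuting with $c$, such that $D(c)=c$, $D(a)=a$ and $D(b)=cbc^{-1}$.
\item $D$ fixes a vertex $O$ of $FS_k$ in which $c$ is elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertex groups are noncyclic free groups: by convention for an amalgam, and because $k\geq3$ for an HNN extension. Choose $a\in A$ not commuting with $c$. For an amalgam, choose $b\in B$ not commuting with $c$. For an HNN extension, choose $b\in t^{-1}At$ not commuting with $c=t^{-1}c't$. Then $D(b)=c^{-1}bc$, and we replace $c$ by $c^{-1}$.

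(2) Consider an amalgam. Exchanging $A$ and $B$ inverts the outer class of $D$, so we may assume $B=\la c\ra*B_0$. Then $F_k=A*B_0$, and $g\mapsto c^{-1}D(g)c$ preserves both factors. Let $O$ be this splitting.

Consider an HNN extension, in its original notation. Replacing $(t,c,c')$ by $(t^{-1},c'^{-1},c^{-1})$ does not change $D$, so we may assume $c\in A_0$ and $u=hc'h^{-1}$ with $h\in A$. Put $s=ht$. The defining relation becomes $u=scs^{-1}$, so $F_k=A_0*\la s\ra$. Let $O$ be the tree whose vertices are the cosets $gA_0$, with $gA_0$ joined to $gsA_0$. Since $D$ is the identity on $A_0$ and $D(s)=sc\in sA_0$, it preserves $O$.
\end{proof}

In the HNN case one may prefer to represent the splitting in $FF_k$ by the stable letter $\la s\ra$. This factor is within distance $3$ of the fixed factor $A_0$, so only the constants change.

\section{Relative twisting along an axis}\label{s:twist}

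Fix a Dehn twist $D$ and elements $a,b,c$ as in Lemma~\ref{form}. Let $Z$ be the set of vertices of $FS_k$ in which $c$ is elliptic. It is $D$--invariant.

Let $S$ be a free splitting, with any number of edge orbits, in which $c$ is hyperbolic. Order the axis $\ell$ of $c$ so that $c$ moves points forward. Suppose that $g$ does not commute with $c$, and let $v$ be a vertex of $S$. Then \emph{the nearest point projection of $g^mv$ to $\ell$ is constant for large positive $m$, with a value $p(g)$ independent of $v$.} There are two cases.
\begin{itemize}
\item If $g$ is hyperbolic, then $g^mv$ converges to the attracting end of $g$. This is not an end of $\ell$, for otherwise the commutator of $g$ and $c$ would fix a ray, whereas edge stabilizers are trivial. So $p(g)$ is the projection of this end.
\item If $g$ fixes a vertex $x$, then either $v=x$ or the segments $[x,g^mv]$ begin with pairwise distinct edges. At most two edges at $x$ lie in $\ell$ or lead toward it. So $p(g)$ is the projection of $x$.
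\end{itemize}

\begin{definition}
The \emph{twisting number} $\tw(S)$ is the integer $j$ such that
\[
c^jp(a)\leq p(b)<c^{j+1}p(a).
\]
\end{definition}

\begin{lemma}\label{tw}
Let $S,S'$ be vertices of $FS_k$ outside $Z$.
\begin{enumerate}
\item $\tw(D^{-n}S)=\tw(S)+n$ for all $n\in\ZZ$.
\item If $S$ and $S'$ are adjacent, then $|\tw(S)-\tw(S')|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The splitting $D^{-n}S$ is the tree $S$ with $c,a,b$ acting as $c,a,c^nbc^{-n}$. The ordered axis and $p(a)$ are unchanged, while $p(b)$ is replaced by $c^np(b)$.

(2) Let $U$ be a free splitting that collapses to both. Then $c$ is hyperbolic in $U$; put $j=\tw(U)$. The collapse $U\to S$ is equivariant, takes geodesics onto geodesics, and is injective on the set of edges that survive. So it maps the axis of $c$ onto the axis of $c$, weakly preserves the order, and commutes with the nearest point projections to these axes. It therefore carries the points $p(a),p(b)$ of $U$ to those of $S$, and in $S$ we have
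\[
c^jp(a)\leq p(b)\leq c^{j+1}p(a).
\]
Hence $\tw(S)\in\{j,j+1\}$. The same holds for $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path}]
Along a path from $S$ to $D^nS$ that avoids $Z$, the twisting number changes by $|n|$ in total and by at most $1$ on each edge.
\end{proof}

\section{The almost fixed set}\label{s:fixed}

We keep the notation of Section~\ref{s:twist}, and put $R=(\delta+2)^2$.

\subsection{Geodesics in the free splitting complex}

\begin{lemma}\label{near}
For every vertex $S$ of $FS_k$ and every $n\neq0$, each geodesic $[S,D^nS]$ passes within distance $R$ of $Z$.
\end{lemma}

\begin{proof}
Write $g=D^n$ and $h=g^{\delta+1}$. Both fix the vertex $O$ of Lemma~\ref{form}. Choose a geodesic $[O,S]$, and let $P$ be its point at distance $(S,gS)_O$ from $O$. By (H2), $P$ is within $\delta$ of $[S,gS]$. By (H1), applied to $[O,S]$ and its $g$--translate, $d(P,gP)\leq\delta$. Hence $d(P,hP)\leq\delta(\delta+1)$, and so
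\[
(P,hP)_O\geq d(O,P)-\tfrac12\delta(\delta+1).
\]
Let $Q$ be the vertex of $[O,P]$ at distance $\lfloor(P,hP)_O\rfloor$ from $O$. Then $d(P,Q)\leq\frac12\delta(\delta+1)+1$. By (H1), applied to $[O,P]$ and its $h$--translate, $d(Q,hQ)\leq\delta$.

But $h=D^{n(\delta+1)}$ and $|n|(\delta+1)>\delta$. So a geodesic from $Q$ to $hQ$ meets $Z$, by Theorem~\ref{path}, and $d(Q,Z)\leq\delta$. Altogether, the distance from $[S,gS]$ to $Z$ is at most $2\delta+\frac12\delta(\delta+1)+1\leq R$.
\end{proof}

\subsection{Projecting to the free factor complex}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $\gamma$ be the class of the smallest free factor containing $c$. It is proper, since $c$ is elliptic in $O$. Every splitting in $Z$ has a vertex stabilizer containing $c$, and hence containing this factor. So $\tau(Z)$ lies within distance $4$ of $\gamma$.

Given a vertex $x$ of $FF_k$, choose a vertex $S$ of $FS_k$ having $x$ as the class of a vertex stabilizer. By Lemma~\ref{near} and Theorem~\ref{hyp}, the vertex $\gamma$ is within $4+LR+H$ of a geodesic from $\tau S$ to $\tau(D^nS)$. These endpoints are within $3$ of $x$ and $D^nx$ respectively. Therefore
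\[
(x,D^nx)_\gamma\leq K_0:=LR+H+10 .
\]
Taking $x=\alpha$ gives $d(\alpha,\gamma)\leq K_0$. So with $K=2K_0$ we have
\begin{equation}\label{product}
(x,D^nx)_\alpha\leq K\qquad\text{for all vertices $x$ and all $n\neq0$.}
\end{equation}
Since $d(D^nx,\alpha)=d(x,\alpha)$, this is the required inequality.
\end{proof}

\section{Constructing fully irreducibles}\label{s:main}

The ping pong argument uses the following familiar fact.

\begin{lemma}\label{chain}
Let $y_0,y_1,\dots$ be points of a $\delta$--hyperbolic graph and let $K\geq0$. Suppose that
\[
d(y_{j-1},y_j)\geq2K+2\delta+1\quad\text{and}\quad(y_{j-1},y_{j+1})_{y_j}\leq K\qquad\text{for all }j\geq1 .
\]
Then $d(y_0,y_j)\geq j$ for all $j$.
\end{lemma}

\begin{proof}
Put $u_j=d(y_0,y_j)$, so that $u_1\geq u_0+1$. For $j\geq1$, (H3) gives an index $i\in\{j-1,j+1\}$ with $(y_0,y_i)_{y_j}\leq K+\delta$. For this index,
\[
u_i=u_j+d(y_j,y_i)-2(y_0,y_i)_{y_j}\geq u_j+1 .
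\]
By induction $u_{j-1}<u_j$, so $i=j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=2K+2\delta+1$, with $K$ from Theorem~\ref{fixed}. By that theorem, nonzero powers of $D_1$ move $\alpha_2$ and nonzero powers of $D_2$ move $\alpha_1$. So both twists have infinite order. Any nontrivial reduced word in $D_1,D_2$ is conjugate either to such a power or to a word
\[
w=g_1g_2\cdots g_{2m},\qquad m\geq1,
\]
where $g_j$ is a nonzero power of $D_1$ for odd $j$ and of $D_2$ for even $j$. It remains to show that $w$ is fully irreducible, and in particular nontrivial.

Extend the sequence $g_j$ with period $2m$ and the sequence $\alpha_j$ with period $2$, so that $g_j$ fixes $\alpha_j$. Put $y_0=\alpha_0=\alpha_2$ and $y_j=g_1\cdots g_j\alpha_j$. The isometry $g_1\cdots g_{j-1}$ carries
\[
(\alpha_{j-1},\ \alpha_j,\ g_j\alpha_{j-1})\qquad\text{to}\qquad(y_{j-1},\ y_j,\ y_{j+1}).
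\]
Hence $d(y_{j-1},y_j)\geq N$, and $(y_{j-1},y_{j+1})_{y_j}\leq K$ by \eqref{product}. Lemma~\ref{chain} gives
\[
d(\alpha_2,w^r\alpha_2)=d(y_0,y_{2mr})\geq2mr\qquad\text{for all }r\geq1 .
\]
Thus every positive power of $w$ has an unbounded orbit in $FF_k$, and so fixes no vertex. This says that $w$ is fully irreducible.
\end{proof}

\section{Constructing atoroidal fully irreducibles}

The vertices of $\calP_k$ are the marked roses. Two are adjacent if they share a petal, or if the boundary curve of some marked surface with one boundary component crosses every petal of each exactly twice. The map $\sigma$ sends a free factor to a rose in which it is represented by a subrose.

We need the following facts, due to Mann and Mann--Reynolds. See \cite{Man}, and \cite[\S3 and Theorem 4.3]{DT}, where quasi-isometric models of the two graphs are used.

\begin{theorem}\label{mann}
The graph $\calP_k$ is $\delta'$--hyperbolic for some $\delta'$, and the outer automorphisms acting loxodromically on it are atoroidal and fully irreducible. There is $E>0$ such that
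\[
d(\sigma x,\sigma y)\leq E\,d(x,y)+E\qquad\text{and}\qquad d(\sigma(\phi x),\phi(\sigma x))\leq E
\]
for all vertices $x,y$ and all $\phi\in\Out(F_k)$. For every $K$ there is $K'$ such that $(x,z)_y\leq K$ implies $(\sigma x,\sigma z)_{\sigma y}\leq K'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ato}]
Take $N_2=\max\{EN+E,\ 2K'+2\delta'+1+2E\}$. Then $d(\alpha_1,\alpha_2)\geq N$, so Theorem~\ref{main} applies. Let $w$ and $y_j$ be as in its proof. Consecutive points $\sigma y_j$ are at least $N_2-2E$ apart, and $(\sigma y_{j-1},\sigma y_{j+1})_{\sigma y_j}\leq K'$. Lemma~\ref{chain}, applied in $\calP_k$, gives $d(\sigma\alpha_2,w^r\sigma\alpha_2)\geq2mr-E$. So $w$ is loxodromic on $\calP_k$, and hence atoroidal.
\end{proof}

\end{document}
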